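\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Fr\'echet similarity of closed polygonal curves by local swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlesinger, Vodolazskiy and Yakovenko showed that $O(mn)$ time suffices to decide whether two closed polygonal curves with $m$ and $n$ vertices are within Fr\'echet distance $\varepsilon$.
This article gives a short self-contained proof of their theorem by a different algorithm.
The algorithm keeps a cyclic interleaving of the vertices of the two curves and swaps two neighbouring vertices whenever some edge cannot be matched with the vertices assigned to it.
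It makes at most $2mn$ swaps, each in amortized constant time, and uses $O(m+n)$ memory.
\end{abstract}

\section{Introduction}

Unlike the Hausdorff metric, the Fr\'echet metric takes into account the order of points along a curve.
Closed curves are harder to compare than open ones because their starting points are not given.
For closed polygonal curves with $m$ and $n$ vertices, Alt and Godau \cite{AG} decided in $O(mn\log(mn))$ time whether the distance is at most $\varepsilon$.
Schlesinger, Vodolazskiy and Yakovenko \cite{SVY14} improved the bound to $O(mn)$ and revised their proof in \cite{SVY15}.
We obtain the same bound more simply.
Their reachability sets, pointer functions, path-crossing arguments and two passes over the diagram are replaced with one local rule and one invariant.
As a by-product, the memory bound drops from $O(mn)$ to $O(m+n)$.

Several ingredients are known.
The free space diagram is due to Alt and Godau \cite{AG}.
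What we call fitting a segment is ordered stabbing of balls in the sense of Guibas et al.\ \cite{GHMS}.
Advancing a coordinate that cannot keep its value in any larger solution is a general method; see Garg \cite{Garg}.
The queue in Section~\ref{sec:data} is the Two-Stacks method described in \cite{THS}.
The closest work in spirit is that of Vodolazskiy \cite{V}, who handles the \emph{discrete} distance between closed curves by repeatedly deleting dead ends from a diagram of $2mn$ points.
For open curves, sequences of cells that are checked for monotonicity afterwards appear in \cite{HRR}, and a queue-like structure for each row and column appears in \cite{BBLMM}.
No result of these papers is assumed below.

Sections~\ref{sec:def} and~\ref{sec:free} state the problem and compare the approaches.
Section~\ref{sec:stairs} makes the problem discrete, Section~\ref{sec:test} solves the discrete problem, and Sections~\ref{sec:data} and~\ref{sec:result} bound the running time.

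\section{Problem definition}\label{sec:def}

Let $d$ be the Euclidean distance in $\mathbb{R}^k$, where $k$ is fixed.

\begin{definition}
A closed polygonal curve $X$ with $m\ge1$ vertices is given by points $x_i\in\mathbb{R}^k$, $i\in\mathbb{Z}$, such that $x_{i+m}=x_i$.
It is parametrized by $f_X(i+\alpha)=(1-\alpha)x_i+\alpha x_{i+1}$ for $i\in\mathbb{Z}$ and $0\le\alpha\le1$.
\end{definition}

\begin{definition}\label{def:dist}
Let $X$ and $Y$ be closed polygonal curves with $m$ and $n$ vertices. Their Fr\'echet distance is
\[
\delta(X,Y)=\min_{u,v}\ \max_{0\le t\le1} d\bigl(f_X(u(t)),f_Y(v(t))\bigr),
\]
where $u,v:[0,1]\to\mathbb{R}$ range over the continuous non-decreasing functions with $u(1)=u(0)+m$ and $v(1)=v(0)+n$.
\end{definition}

This is the distance of \cite{SVY14}, with the cyclic shifts expressed by the free choice of $u(0)$ and $v(0)$.
Given $X$, $Y$ and $\varepsilon\ge0$, we have to decide whether $\delta(X,Y)\le\varepsilon$.
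The model of computation is that of \cite{AG,SVY14}, a random access machine with unit-cost arithmetic, comparisons and square roots.
No general position is assumed.

\section{The free space diagram}\label{sec:free}

The \emph{free space} is the set
\[
D_\varepsilon=\{(u,v)\in\mathbb{R}^2 \mid d(f_X(u),f_Y(v))\le\varepsilon\}.
\]
It is invariant under translation by $(m,0)$ and by $(0,n)$.
Its intersection with each \emph{cell} $[i,i+1]\times[j,j+1]$, $i,j\in\mathbb{Z}$, is convex, because $f_X(u)-f_Y(v)$ is an affine function on the cell.
Call a continuous path \emph{monotonic} if both coordinates are non-decreasing along it.
By Definition~\ref{def:dist}, $\delta(X,Y)\le\varepsilon$ means that $D_\varepsilon$ contains a monotonic path from some point $(u,v)$ to $(u+m,v+n)$.

The algorithms of \cite{AG,SVY14,SVY15} compute which points of the lines $v=0$ and $v=n$ are joined by monotonic paths in $D_\varepsilon$.
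They then search this relation for a pair of points that differ by $(m,n)$.
We do not compute the relation.
We keep a single candidate sequence of cells, which has period $(m,n)$ from the outset, and move it to the right wherever it cannot carry a path.

\section{Formal properties of staircases}\label{sec:stairs}

\begin{definition}\label{def:fit}
A sequence of points $z_1,\dots,z_q$ \emph{fits} a directed segment $ee'$ if there are numbers $0\le\alpha_1\le\dots\le\alpha_q\le1$ such that $d\bigl(z_s,(1-\alpha_s)e+\alpha_se'\bigr)\le\varepsilon$ for all $s$.
\end{definition}

The empty sequence fits every segment. If a sequence fits a segment, so do its subsequences.

\begin{definition}
A \emph{staircase} is a non-decreasing function $c:\mathbb{Z}\to\mathbb{Z}$ such that $c(j+n)=c(j)+m$.
Its \emph{blocks} are the following finite, possibly empty, sets of consecutive integers:
\[
V_i(c)=\{j\mid c(j)=i\},\qquad H_j(c)=\{i\mid c(j)<i\le c(j+1)\}.
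\]
The block $V_i$ is \emph{good} if the sequence $(y_j)_{j\in V_i}$ fits the edge $x_ix_{i+1}$.
The block $H_j$ is \emph{good} if the sequence $(x_i)_{i\in H_j}$ fits the edge $y_jy_{j+1}$.
Both sequences are taken in increasing order of the index.
A block that is not good is \emph{bad}.
A staircase without bad blocks is \emph{admissible}.
\end{definition}

A staircase describes an interleaving of the vertices of the two curves: $c(j)=i$ says that $y_j$ is passed between $x_i$ and $x_{i+1}$.
A block lists the vertices of one curve that are passed during one edge of the other.
Since $V_{i+m}=V_i+n$ and $H_{j+n}=H_j+m$, there are $m+n$ blocks up to periodicity, and together they hold $m+n$ vertices.

\begin{lemma}\label{lem:stairs}
If $\delta(X,Y)\le\varepsilon$, then there is an admissible staircase $c$ with $0\le c(0)<m$.
Conversely, if there is an admissible staircase, then $\delta(X,Y)\le\varepsilon$.
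\end{lemma}

\begin{proof}
Take a monotonic path in $D_\varepsilon$ whose ends differ by $(m,n)$.
Its translates by the multiples of $(m,n)$ form a monotonic path $\gamma\subset D_\varepsilon$ that is infinite in both directions.
Choose points $(u_j,j)\in\gamma$, $j\in\mathbb{Z}$, so that $u_{j+n}=u_j+m$.
After translating $\gamma$ by a multiple of $(m,0)$ we have $0\le u_0<m$.
The numbers $u_j$ are non-decreasing, so $c(j)=\lfloor u_j\rfloor$ is a staircase with $0\le c(0)<m$.
The numbers $u_j-i$, $j\in V_i$, show that $V_i$ is good.
For $i\in H_j$ we have $u_j<i\le u_{j+1}$, so $\gamma$ passes through a point $(i,v_i)$ between $(u_j,j)$ and $(u_{j+1},j+1)$.
The numbers $v_i-j$, $i\in H_j$, lie in $[0,1]$ and are non-decreasing, so $H_j$ is good.

Conversely, let $c$ be admissible.
The good blocks $V_i$ provide points $(u_j,j)\in D_\varepsilon$ such that $c(j)\le u_j\le c(j)+1$ and $u_j\le u_{j+1}$.
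We choose them for $V_0,\dots,V_{m-1}$ and extend the choice periodically, so that $u_n=u_0+m$.
The good block $H_j$ provides points $(i,v_i)\in D_\varepsilon$, $c(j)<i\le c(j+1)$, with non-decreasing $v_i\in[j,j+1]$.
Join $(u_j,j)$ to $(u_{j+1},j+1)$ by the broken line through these points, taken in order.
If $H_j$ is empty, this line is a single segment.
Its successive links are monotonic and lie in the cells $[i,i+1]\times[j,j+1]$ for $i=c(j),\dots,c(j+1)$.
By convexity they lie in $D_\varepsilon$.
The broken lines for $j=0,\dots,n-1$ form a monotonic path in $D_\varepsilon$ from $(u_0,0)$ to $(u_0+m,n)$.%
\footnote{The proof also shows that the minimum in Definition~\ref{def:dist} is attained. There are finitely many staircases with $0\le c(0)<m$, and by compactness in Definition~\ref{def:fit} each is admissible for a closed set of values of $\varepsilon$.}
\end{proof}

\section{Testing the similarity of the curves}\label{sec:test}

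\begin{definition}
The \emph{pivot} of a bad block $V_i$ is its largest element. The pivot of a bad block $H_j$ is $j$.
A \emph{swap} at the pivot $p$ increases $c(j)$ by $1$ for all $j\equiv p\pmod n$.
\end{definition}

In the interleaving, this exchanges the neighbouring vertices $y_p$ and $x_{c(p)+1}$.
The next lemma is the main step: a swap never moves past a solution.
Inequalities between staircases are pointwise.

\begin{lemma}\label{lem:swap}
Let $c'$ be obtained from a staircase $c$ by a swap at the pivot of a bad block.
Then $c'$ is a staircase.
If $c^*$ is admissible and $c\le c^*$, then $c'\le c^*$.
\end{lemma}

\begin{proof}
A bad block is non-empty, so for either kind of block its pivot $p$ satisfies $c(p)<c(p+1)$.
Hence $c'$ is non-decreasing, and it is a staircase.

By periodicity it remains to show that $c(p)<c^*(p)$. Suppose that $c(p)=c^*(p)$.
If the bad block is $V_i(c)$, then each of its elements $j$ satisfies $j\le p$, and so
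\[
i=c(j)\le c^*(j)\le c^*(p)=c(p)=i.
\]
Thus $V_i(c)\subseteq V_i(c^*)$.
If the bad block is $H_p(c)$, then $c(p)=c^*(p)$ and $c(p+1)\le c^*(p+1)$ give $H_p(c)\subseteq H_p(c^*)$.
In both cases the bad block is contained in a good block of the same edge, which is impossible.
\end{proof}

\noindent\textbf{Algorithm.}
\begin{enumerate}
\item Start from the staircase with $c(0)=\dots=c(n-1)=0$.
\item While there is a bad block and fewer than $2mn$ swaps have been made, choose any bad block and make a swap at its pivot.
\item Answer ``yes'' if no bad block is left, and ``no'' otherwise.
\end{enumerate}

\begin{lemma}\label{lem:correct}
The algorithm answers ``yes'' if and only if $\delta(X,Y)\le\varepsilon$.
\end{lemma}

\begin{proof}
If the answer is ``yes'', the last staircase is admissible and Lemma~\ref{lem:stairs} gives $\delta(X,Y)\le\varepsilon$.

Now let $\delta(X,Y)\le\varepsilon$.
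By Lemma~\ref{lem:stairs} there is an admissible $c^*$ with $0\le c^*(0)<m$.
For $0\le j<n$ it satisfies $0\le c^*(j)\le c^*(n)<2m$.
So $c\le c^*$ holds at the start, and by Lemma~\ref{lem:swap} it holds throughout.
The number of swaps made equals $c(0)+\dots+c(n-1)$, and therefore stays below $2mn$.
Hence the loop can end only because no bad block is left.
\end{proof}

\section{Maintaining the blocks}\label{sec:data}

Consider a swap at $p$, and let $i=c(p)$ before the swap.
Up to periodicity, it changes the blocks in just two ways:
\begin{itemize}
\item $p$ leaves $V_i$, where it was the largest element, and becomes the smallest element of $V_{i+1}$;
\item $i+1$ leaves $H_p$, where it was the smallest element, and becomes the largest element of $H_{p-1}$.
\end{itemize}
So every block is a queue: vertices always enter at one end and leave at the other.
For $m=1$ or $n=1$, a vertex may re-enter the queue it has just left.

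\begin{lemma}\label{lem:queue}
Fix a directed segment.
A queue of points can be stored in linear memory so that any $N$ of the following operations, starting from the empty queue, take $O(N)$ time in total: inserting a point, reading or removing the oldest point, and testing whether the queue fits the segment.
\end{lemma}

\begin{proof}
Reversing both the sequence and the segment preserves fitting.
So we may assume that points are appended on the right of the sequence $z_1,\dots,z_q$ and removed on the left.

The values $\alpha_s\in[0,1]$ that satisfy the distance condition of Definition~\ref{def:fit} for $z_s$ form an interval $[a_s,b_s]$.
It is found in constant time from an inequality of degree at most two.
If it is empty, put $a_s=1$ and $b_s=0$.
The sequence fits if and only if
\begin{equation}\label{eq:fit}
a_s\le b_t\quad\text{for all } s\le t.
\end{equation}
Indeed, fitting gives $a_s\le\alpha_s\le\alpha_t\le b_t$, and under (\ref{eq:fit}) one can take $\alpha_t=\max_{s\le t}a_s$.

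Let the \emph{summary} of a sequence consist of $A=\max_s a_s$, $B=\min_s b_s$ and a bit telling whether it fits.
For the empty sequence put $A=0$ and $B=1$.
By (\ref{eq:fit}), a concatenation $UW$ fits if and only if $U$ fits, $W$ fits and $A(U)\le B(W)$.
Hence the summary of $UW$ is obtained from those of $U$ and $W$ in constant time.

Store the queue as a concatenation $UW$ of two linked lists, together with the summary of $W$ and the summaries of all suffixes of $U$.
A test combines the summaries of $U$ and $W$.
An insertion appends the point to $W$ and updates the summary of $W$.
A removal drops the first point of $U$; if $U$ is empty, we first move all of $W$ to $U$ and compute the suffix summaries from right to left.
Each inserted point is moved at most once, at constant cost.
All other work takes constant time per operation.
\end{proof}

\section{The result}\label{sec:result}

\begin{theorem}
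For closed polygonal curves $X$ and $Y$ with $m$ and $n$ vertices and a number $\varepsilon$, one can decide whether $\delta(X,Y)\le\varepsilon$ in $O(mn)$ time and $O(m+n)$ memory.
\end{theorem}

\begin{proof}
Run the algorithm of Section~\ref{sec:test}, which is correct by Lemma~\ref{lem:correct}.
Store the values $c(0),\dots,c(n-1)$, and store each of the blocks $V_0,\dots,V_{m-1},H_0,\dots,H_{n-1}$ in a queue from Lemma~\ref{lem:queue}.
Indices of vertices and edges are taken modulo $m$ for $X$ and modulo $n$ for $Y$.
Keep the bad blocks in a doubly linked list, with a pointer from each bad block to its entry.
All of this occupies $O(m+n)$ memory.

Initially $V_0=\{0,\dots,n-1\}$, $H_{n-1}=\{1,\dots,m\}$, and the other blocks are empty.
Setting them up takes $m+n$ insertions and $m+n$ tests.
In each iteration, a bad block is taken from the list, and its pivot is either its own index or its oldest element.
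The swap takes two removals and two insertions.
At most four blocks change, so four tests suffice to update the list.
There are at most $2mn$ iterations, hence $O(mn)$ queue operations, and by Lemma~\ref{lem:queue} the total time is $O(mn)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AG}
H.~Alt and M.~Godau, Computing the Fr\'echet distance between two polygonal curves,
\emph{Internat. J. Comput. Geom. Appl.} 5 (1995), 75--91.

\bibitem{BBLMM}
K.~Buchin, M.~Buchin, R.~van Leusden, W.~Meulemans and W.~Mulzer, Computing the Fr\'echet distance with a retractable leash,
\emph{Discrete Comput. Geom.} 56 (2016), 315--336.

\bibitem{Garg}
V.~K.~Garg, Applying predicate detection to the constrained optimization problems, arXiv:1812.10431 (2018).

\bibitem{GHMS}
L.~J.~Guibas, J.~E.~Hershberger, J.~S.~B.~Mitchell and J.~S.~Snoeyink, Approximating polygons and subdivisions with minimum-link paths,
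\emph{Internat. J. Comput. Geom. Appl.} 3 (1993), 383--415.

\bibitem{HRR}
S.~Har-Peled, B.~Raichel and E.~W.~Robson, The Fr\'echet distance unleashed: approximating a dog with a frog, arXiv:2407.03101 (2024).

\bibitem{SVY14}
M.~I.~Schlesinger, E.~V.~Vodolazskiy and V.~M.~Yakovenko, Similarity of closed polygonal curves in Frechet metric, arXiv:1409.4613 (2014).

\bibitem{SVY15}
M.~I.~Schlesinger, E.~V.~Vodolazskiy and V.~M.~Yakovenko, Fr\'echet similarity of closed polygonal curves, arXiv:1505.04093 (2015).

\bibitem{THS}
K.~Tangwongsan, M.~Hirzel and S.~Schneider, In-order sliding-window aggregation in worst-case constant time, arXiv:2009.13768 (2020).

\bibitem{V}
E.~Vodolazskiy, Discrete Frechet distance for closed curves, arXiv:2106.02871 (2021).

\end{thebibliography}

\end{document}
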